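# Equilibrium spin parameter of accreting compact objects with arbitrary higher multipole moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dark objects in galactic nuclei are usually identified with Kerr black holes, whose spin parameter satisfies $|a_*|\le 1$. If they are something else, accretion can take them beyond this limit. Numerical studies of a few metrics found equilibrium spins close to 1 when the quadrupole moment is close to the Kerr one. They also led to the conjecture that a radiative efficiency $\eta>0.15$ implies $|a_*|\lesssim1.2$ for any kind of object. In this paper, I find all the possible values of the equilibrium spin for stationary, axisymmetric, and reflection-symmetric vacuum exteriors. For every anomalous quadrupole moment, including zero, every $0<\eta<1$, and every $A>0$, there is a family of exact solutions along which a thin disk of efficiency $\eta$ spins the body up from rest towards $a_*^{eq}=A$. The conjecture is thus false. A finite bound is recovered for bodies made of ordinary matter, for which I prove $a_*^{eq}<18+2.4/\sqrt\eta$. These constants are not optimal.

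## 1 Introduction

The super-massive objects at the center of galaxies are believed to be black holes (BHs), and to have gained much of their mass by accretion. A thin disk spins a BH up to the Kerr bound $a_*=J/M^2=1$ [1], or to $a_*\approx0.998$ once photon capture is included [2]. A body that is not a Kerr BH has independent multipole moments and need not respect this bound. Tests of the Kerr hypothesis therefore need to know which spins such a body can reach.

Bambi showed that accretion can give $a_*>1$ [3]. In Ref. [4], he computed the equilibrium spin $a_*^{eq}$ numerically in the Manko–Mielke–Sanabria-Gómez (MMS) solution [5], holding fixed the anomalous quadrupole moment $\tilde q$, defined by
$$Q=-(1+\tilde q)\,a_*^2M^3 .\tag{1.1}$$
For $|\tilde q|\le1$ he obtained values between 0.85 and 1.56, approaching 1 as $\tilde q\to0$.

He then found, in the MMS and Johannsen–Psaltis (JP) metrics, that the efficiency $\eta>0.15$ inferred for active galactic nuclei requires $|a_*|\lesssim1.2$. He conjectured that this bound does not depend on the nature of the object [6]. Li and Bambi obtained 1.3 for thick disks [7]. An anomalous hexadecapole moment was found to affect the disk much like an anomalous quadrupole [8].

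All these results concern metrics with one deformation parameter at a time. Higher moments are known to affect circular orbits [9, 10], and solutions with prescribed moments exist near infinity [11]. However, these expansions do not control the strong-field region, where the innermost stable circular orbit (ISCO) lies.

Here I treat the general problem. I show that the quadrupole moment, the efficiency, and the ISCO angular momentum can be prescribed independently as functions of $a_*$. The proof combines Weinstein's harmonic map method [12] with Runge approximation, used in a way similar to exterior cloaking in electrostatics [13]. I then derive a bound on $a_*^{eq}$ from energy conditions, without assuming a specific metric.

The paper is organized as follows. Sec. 2 defines the class of space-times and Sec. 3 constructs the solutions. The two results on the spin parameter are derived in Sec. 4 and discussed in Sec. 5. Conclusions are in Sec. 6, and the technical proofs are in the appendices. I set $G_N=c=1$.

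## 2 Exterior field of a rotating body with arbitrary multipole moments

In Weyl coordinates, the line element is
$$ds^2=-e^{-2u}dt^2+\rho^2e^{2u}(d\phi-\omega\,dt)^2+e^{2u+2\gamma}(d\rho^2+dz^2).\tag{2.1}$$
The vacuum equations are
$$\Delta u=-\tfrac12F^2,\qquad \nabla\cdot(\rho^2e^{4u}\nabla\omega)=0,\qquad F=\rho e^{2u}|\nabla\omega| .\tag{2.2}$$
The operators are those of flat $\mathbb R^3$, with $\rho=r\sin\theta$ and $z=r\cos\theta$. The function $\gamma$ follows by quadrature. It vanishes on the two half-axes if $u$ and $\omega$ are smooth there.

By a *regular exterior* I mean a solution that is even in $z$, is smooth for $r\ge r_s$, axis included, and behaves at infinity as
$$u=\frac{c_0}{r}+\frac{c_2P_2(\cos\theta)}{r^3}+o(r^{-3}),\qquad \omega=\frac{2J}{r^3}+o(r^{-3}).\tag{2.3}$$
The body occupies $r<r_s$. Outside it there are no singularities. There are no closed time-like curves either, since $g^{tt}<0$. The mass and the Geroch–Hansen quadrupole moment are $M=c_0$ and $Q=c_2-M^3/3$ [14].

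A particle with specific energy $E$ and specific angular momentum $L=\lambda E$ obeys
$$g_{\rho\rho}(\dot\rho^2+\dot z^2)=E^2V-1,\qquad V=e^{2u}(1-\lambda\omega)^2-\frac{\lambda^2e^{-2u}}{\rho^2}.\tag{2.4}$$
Equatorial circular orbits have $V_\rho=0$ and $E=V^{-1/2}$. They are stable if $V_{\rho\rho}<0$ and $V_{zz}<0$. I say that there is a *standard disk* if:

- the prograde circular orbits are stable for all $\rho>\rho_{\rm ISCO}$;
- at the ISCO, $V_{\rho\rho}=0$, $V_{\rho\rho\rho}<0$, and $V_{zz}<0$;
- with the ISCO values of $E$ and $\lambda$, $E^2V>1$ for $r_s\le\rho<\rho_{\rm ISCO}$.

The gas then plunges directly onto the body, and the trapping described in Ref. [15] does not occur. The efficiency is $\eta=1-E_{\rm ISCO}$.

## 3 Construction and properties of the solutions

### 3.1 Geodesic motion in a static field

Let $\omega=0$, let $\bar u(\rho)$ be the equatorial profile of $u$, and put $g=-\rho\,\bar u'$. I parametrize the profile by a smooth, even, positive function $n(g)$ on $(-1,1)$ with $n(0)=1$:
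$$\frac M\rho=g\,\exp\int_0^g\frac{n-1}{g}\,dg,\qquad \bar u=\int_0^g n\,dg .\tag{3.1}$$
Then $\bar u$ is a smooth odd function of $1/\rho$. If $n=1+n_2g^2+\dots$, one finds $\bar u=M/\rho-n_2M^3/(6\rho^3)+\dots$. Comparison with Eq. (2.3) gives
$$Q/M^3=(n_2-1)/3 .\tag{3.2}$$

From Eq. (2.4), the circular orbits have
$$\lambda^2=\rho^2e^{4\bar u}\frac{g}{1-g},\qquad E^2=e^{-2\bar u}\frac{1-g}{1-2g}.$$
Define $n_c=1/[2(1-g)(1-2g)]$ and $k=n-n_c$. Differentiation gives
$$\frac{d\ln E}{dg}=-k,\qquad \frac{d\ln\lambda}{dg}=-\frac{1-2g}{g}\,k .\tag{3.3}$$
Since $V_{\rho\rho}=-V_{\rho\lambda}\,d\lambda/d\rho$ and $V_{\rho\lambda}>0$, radial stability is equivalent to $k>0$. Vertical stability is automatic. Indeed, $V_{zz}$ has the sign of $u_{zz}$, which the Laplace equation fixes to be $-g/(n\rho^2)$.

I require $k>0$ on $[0,1/5)$, and $n=1/(1-g^2)$ on a neighborhood of $[1/5,1)$. In this inner region, $\bar u={\rm arsinh}(m/\rho)+{\rm const}$ for some $m>0$. This is the Schwarzschild profile, and the constant only rescales $E$ and $\lambda$. The ISCO is thus at $g=1/5$. For its constants of motion,
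$$E^2V-1=\frac{(6m/\bar r-1)^3}{9(1-2m/\bar r)},\qquad \bar r=m+\sqrt{\rho^2+m^2},$$
so the disk is standard. Integrating Eq. (3.3), with $E\to1$ and $\lambda\sqrt g\to M$ as $g\to0$, I obtain
$$I_1\equiv-\ln E_{\rm ISCO}=\int_0^{1/5}k\,dg,\qquad
I_2\equiv\ln\frac{\lambda_{\rm ISCO}}M=\frac{\ln5}2+\int_0^{1/5}\Big[\frac12-(1-2g)k\Big]\frac{dg}g .\tag{3.4}$$

Every triple $(Q/M^3,I_1,I_2)$ with $I_1>0$ occurs. To see this, fix $n_2$ by Eq. (3.2). Take $k\le1+n_2g^2-n_c$ on $[0,\delta]$, with equality near 0, and $k\le\delta$ on $[\delta,1/5]$. As $\delta\to0$, the resulting values satisfy $I_1^\delta\to0$ and $I_2^\delta\to+\infty$.

Now add to $k$ a smooth bump $b\ge0$ supported in $(0,1/5)$. This raises $I_1$ by $\int b\,dg$ and lowers $I_2$ by $\int b\,(1-2g)\,dg/g$. Depending on the position of the bump, the ratio of the second integral to the first takes every value in $(3,\infty)$. For small $\delta$, the required ratio $(I_2^\delta-I_2)/(I_1-I_1^\delta)$ is in this range. The height of the bump then gives the required $I_1$.

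The three quantities are affine in $n$, and the conditions on $n$ are convex. Take any closed simplex $\Sigma$ in the half-space $I_1>0$, realize its vertices, and interpolate $n$ linearly. This gives profiles $\bar u_\alpha$ that depend smoothly on their own values of
$$\alpha=(M,\;Q/M^3,\;I_1,\;I_2)\in\mathcal B=[1/2,2]\times\Sigma .$$
From now on, $r_s$ is any positive number smaller than all their ISCO radii.

These disks survive small perturbations. Suppose that, for $z=0$ and $\rho\ge r_s$,
$$|\partial^j(u-\bar u_\alpha)|\le\epsilon\,\rho^{-1-j},\qquad|\partial^j\omega|\le\epsilon\,\rho^{-3/2-j},\tag{3.5}$$
where $\partial^j$ is $\partial_\rho^j$ with $0\le j\le4$, or $\partial_z^2$. Put $\lambda=\xi\sqrt\rho$. For bounded $\xi$, the functions $\rho^2V_\rho$, $\rho^3V_{\rho\rho}$, $\rho^3V_{zz}$, and their $\xi$-derivatives change by $O(\epsilon)$, uniformly in $\rho$. Their unperturbed limits at infinity are $2(\xi^2-M)$, $4M-6\xi^2$, and $-2M$.

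The root $\xi(\rho)$ of $V_\rho=0$ is therefore uniformly simple, and the stability inequalities are uniformly strict away from the ISCO. The ISCO is a non-degenerate solution of $V_\rho=V_{\rho\rho}=0$, because $V_{\rho\lambda}V_{\rho\rho\rho}\ne0$. The plunge condition follows from $V_{\rho\rho\rho}<0$ near the ISCO, and from continuity further in. For small $\epsilon$, the disk remains standard.

Lastly, the profiles must be turned into vacuum fields. By the Weierstrass theorem, $\bar u_\alpha$ can be approximated on $\{|1/\rho|\le1/r_s\}\times\mathcal B$, together with six derivatives, by a polynomial in $(1/\rho,\alpha)$ that is odd in $1/\rho$. Replace each power $\rho^{-l-1}$ by $P_l(\cos\theta)/[P_l(0)\,r^{l+1}]$. The result is a static solution $\psi_\alpha$, harmonic for $r>0$. It satisfies Eq. (3.5) and has the required $c_0$ and $c_2$ to within $\epsilon$. The $\alpha$-derivatives of the errors obey the same bounds.

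### 3.2 Structure of the rotating space-time

The second of Eqs. (2.2) has the form of a conduction problem. The potential is $\omega$, the conductivity is $\rho^2e^{4u}$, and the total current is proportional to $J$. If $u$ is very large in a long cone around the axis, the current can leave the body with a very small potential drop. High multipole moments can create such a cone while leaving the equatorial plane almost unchanged. In Apps. A and B, I prove the following statement for the full non-linear equations.

*Fix $\psi_\alpha$, $r_s$, $J_{\max}$, and $\epsilon>0$. There are regular exteriors $(u,\omega)$ with angular momentum $J$, continuous in $(\alpha,J)\in\mathcal B\times[0,J_{\max}]$, such that for $z=0$, $\rho\ge r_s$, and $0\le j\le4$*
$$|\nabla^j(u-\psi_\alpha)|\le\epsilon\rho^{-1-j},\qquad|\nabla^j\omega|\le\epsilon\rho^{-3/2-j},\qquad|c_0[u-\psi_\alpha]|+|c_2[u-\psi_\alpha]|\le\epsilon.\tag{3.6}$$
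*At fixed $J$, the changes of these quantities between $\alpha$ and $\alpha'$ obey the same bounds with $\epsilon|\alpha-\alpha'|$ in place of $\epsilon$.*

## 4 Evolution of the spin parameter

I use the accretion model of Refs. [1, 4, 6]. The body absorbs the energy and angular momentum that the gas has at the inner edge of the disk, and its higher moments are determined by $M$ and $J$. Then
$$\frac{da_*}{d\ln M}=\frac{\lambda_{\rm in}}M-2a_* ,\tag{4.1}$$
with $\lambda_{\rm in}=\lambda_{\rm ISCO}$ for a standard disk.

### 4.1 Generic bodies

Choose any continuous functions $q(a_*)$, $\eta(a_*)\in(0,1)$, and $\sigma(a_*)>0$ on an interval $[0,a_{\max}]$. Take $\Sigma$ so large that the curve
$$\alpha_0(a_*)=\big(1,\;q,\;-\ln(1-\eta),\;\ln\sigma\big)$$
lies in the interior of $\mathcal B$.

For small $\epsilon$, the exteriors of Sec. 3.2 have standard disks. Write their true values of $(M,Q/M^3,I_1,I_2)$ as $\alpha+e_J(\alpha)$. Eqs. (3.5) and (3.6), their versions for differences, and the implicit function theorem at the ISCO show that $e_J$ and its Lipschitz constant are both $O(\epsilon)$. Hence, for $J=a_*$, the map
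$$\alpha\mapsto\alpha_0(a_*)-e_J(\alpha)$$
is a contraction of $\mathcal B$. Its fixed point is continuous in $a_*$ and gives an exterior with exactly the values $\alpha_0(a_*)$. In particular $M=1$, so its spin parameter is $a_*$. Rescaling all lengths gives any other mass. This proves the main result of the paper:

*For any such $q$, $\eta$, $\sigma$, and any sufficiently small $r_s/M$, there is a continuous family of regular vacuum exteriors, labelled by $M>0$ and $0\le a_*\le a_{\max}$, with standard disks and with*
$$Q=q(a_*)M^3,\qquad E_{\rm ISCO}=1-\eta(a_*),\qquad \lambda_{\rm ISCO}=\sigma(a_*)M.\tag{4.2}$$

Now fix any real $\tilde q$, any constant $\eta\in(0,1)$, and any $A>0$. Take $q=-(1+\tilde q)a_*^2$, $\sigma=2A$, and $a_{\max}=2A$. Eq. (4.1) becomes $da_*/d\ln M=2(A-a_*)$. For a body that starts at rest with mass $M_0$,
$$a_*=A\left(1-\frac{M_0^2}{M^2}\right),\qquad a_*^{eq}=A .\tag{4.3}$$
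The equilibrium attracts from both sides. *At every $\tilde q$ and every $\eta$, the equilibrium spin parameter therefore takes all values in $(0,\infty)$.*

For example, take $\tilde q=0$, $\eta=0.4$, and $A=10$. The body always has the Kerr quadrupole moment and an efficiency close to that of an extreme BH. It crosses $a_*=1$ at $M/M_0=\sqrt{10/9}$, and has $a_*=7.5$ when its mass has doubled. This disproves the conjecture of Ref. [6], as well as the universality of the bound 1.3 of Ref. [7].

### 4.2 Bodies made of ordinary matter

By ordinary matter I mean matter that obeys the null energy condition, has no meridional circulation, and has a non-negative sum of the two meridional pressures. App. C shows that the field of a regular body of this kind satisfies
$$e^{-2u}+\rho|\omega|\le1 .\tag{4.4}$$

Consider any regular exterior obeying Eq. (4.4). Let the disk be a smooth family of prograde circular orbits, radially stable for $\rho>\rho_{\rm in}\ge r_s$, with $\lambda_{\rm in}>0$. Its inner edge may be set by either instability or by the surface of the body. I will bound $u$ from below along the disk, and then $M$ from below.

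Put $U=\dot t$, $\Omega=\dot\phi/\dot t$, and $\ell=L/\rho$. Circular geodesics satisfy
$$dE=\Omega\,dL,\qquad E-\Omega L=1/U,\qquad U^2=e^{2u}+\ell^2,\qquad E=Ue^{-2u}+\rho\omega\ell .\tag{4.5}$$
Radial stability prevents $d\lambda/d\rho$ from vanishing, so $\lambda$ increases outward. So does $L$, since $dL=E^2U\,d\lambda$. Moreover $E<1$. Indeed $U>1$, so wherever $E\ge1$ one would have $\Omega>0$ and $E$ increasing, which contradicts $E\to1$.

The last two of Eqs. (4.5) give $E-1/(U\pm\ell)=\pm\ell\,(e^{-2u}\pm\rho\omega)$. By Eq. (4.4),
$$(E-\ell)(U+\ell)\le1\le(E+\ell)(U-\ell).\tag{4.6}$$
Define $Y=\sqrt{1-E^2+\ell^2}\ge\ell$ and $H=(E-\ell)/Y$. The second inequality in Eq. (4.6) implies
$$e^{2u}=(U-\ell)^2+2\ell(U-\ell)\ge1+\frac{Y^2}{(E+\ell)^2}\ge1+\frac1{(H+2)^2}.\tag{4.7}$$

Along the disk,
$$dH=\frac{(1-E\ell+\ell^2)\rho\Omega-(1-E^2+E\ell)}{Y^3}\,\frac{dL}\rho+\Big(\frac\ell Y+\frac{\ell^2}{Y^2}H\Big)\frac{d\rho}\rho .$$
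Where $H>0$, the first inequality in Eq. (4.6) reads $1/U\ge(E-\ell)/(1-E\ell+\ell^2)$. Since $\rho\Omega\ell=E-1/U$, the coefficient of $dL$ is not positive. Hence
$$\frac{dH}{d\ln\rho}\le1+H\qquad\text{wherever }H>0.\tag{4.8}$$

Let $\rho_1=\max(\rho_{\rm in},\lambda_{\rm in})$, $\beta=\lambda_{\rm in}/\rho_1\le1$, and $\kappa^2=E_{\rm in}^{-2}-1\ge2\eta$. Then
$$H(\rho_1)\le H_1\equiv\frac{1-\beta}{\sqrt{\beta^2+\kappa^2}} .$$
This is an equality if $\rho_1=\rho_{\rm in}$. Otherwise $\lambda(\rho_1)\ge\rho_1$, so $H(\rho_1)\le0=H_1$.

By Eq. (4.8), $H+2\le4+3H_1$ for $\rho_1\le\rho\le3\rho_1$. Using Eq. (4.7) and $\ln(1+x)\ge2x/(2+x)$, on this annulus
$$u\ge u_1\equiv(33+48H_1+18H_1^2)^{-1}.$$

Let $D$ be the electrostatic potential of a conducting disk of radius $3\rho_1$ held at $D=1$. It satisfies $D\le1$, and $D\sim6\rho_1/(\pi r)$ at infinity. The function $\frac32u_1(D-\rho_1/r)$ is at most 0 on the sphere $r=\rho_1$, at most $u_1$ on the annulus, and harmonic in the rest of $r>\rho_1$. Since $u$ is non-negative and superharmonic, it lies above this function. Comparing the $1/r$ terms,
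$$M\ge\tfrac32(6/\pi-1)\,u_1\rho_1>\tfrac43u_1\rho_1 .$$
Therefore
$$\frac{\lambda_{\rm in}}{2M}<\frac38\,\beta\,(33+48H_1+18H_1^2).\tag{4.9}$$
Now use $\beta H_1\le1-\beta$ and $\beta H_1^2\le(1-\beta)^2/(2\kappa)$. By Eq. (4.1), *any such body that is being spun up, or is in equilibrium, has*
$$a_*<18+\frac{2.4}{\sqrt\eta}.\tag{4.10}$$

If $\eta\ge0.15$, then $2\kappa>1.21$ and $H_1\le(1-\beta)/(1.1\sqrt\beta)$. With $2\sqrt\beta\le1+\beta$, the right-hand side of Eq. (4.9) is at most $\frac38(37+3\beta-7\beta^2)$. In this case $a_*<14$.

## 5 Discussion

Tab. 1 compares these results with earlier ones.

| Class of space-times | $a_*^{eq}$ | Method |
|---|---|---|
| MMS, $-1\le\tilde q\le1$ [4] | 0.85 to 1.56 | numerical |
| MMS and JP, $\eta>0.15$ [6] | $\lesssim1.2$ | numerical |
| The same, with thick disks [7] | $\lesssim1.3$ | numerical |
| Regular exteriors, any given $\tilde q$ and $\eta$ | every value in $(0,\infty)$ | proof, Sec. 4.1 |
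| Ordinary matter, $\eta\ge0.15$ | $<14$ | proof, Sec. 4.2 |

*Table 1. Equilibrium spin parameter for different classes of space-times.*

Eq. (3.4) shows why the efficiency cannot fix the spin. The integral for the angular momentum has an extra weight $1/g$. A change in the outer disk, where $g$ is small, can thus alter $\lambda_{\rm ISCO}/M$ by any factor at almost no cost in binding energy. In a metric with a single deformation parameter, the two quantities are instead tied together along the equilibrium curve. By Eq. (4.2), a body can even share the quadrupole moment, efficiency, and spin evolution of a BH up to $a_*=0.99$, and then continue to any larger equilibrium value.

The solutions of Sec. 4.1 are not proposed as realistic objects. They are exact, but are not given in closed form. As in Ref. [4], only the exterior is constructed and its dynamical stability is not studied. The radius $r_s$ is a Weyl coordinate radius, not a proper size. The higher moments are large, and away from the disk the field stays strong out to large distances. Some exotic feature is unavoidable, since the solutions that violate Eq. (4.10) cannot have an interior made of ordinary matter.

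The exponent in Eq. (4.10) cannot be improved under Eq. (4.4) alone. Take a Kerr exterior cut off at $r_s\gg M$, with $a_*\sim\sqrt{r_s/M}$ and a disk that reaches the surface. The field is weak and Eq. (4.4) holds. Here $\lambda_{\rm in}\simeq\sqrt{Mr_s}$ and $\eta\simeq M/(2r_s)$, so $a_*^{eq}\simeq(8\eta)^{-1/2}$.

The constants, on the other hand, are crude. I have not determined whether a bound close to 1.2 holds for ordinary matter.

## 6 Conclusions

Accretion can spin a non-Kerr body beyond the Kerr bound. Previous calculations suggested that the excess is set by the anomalous quadrupole moment and is limited by the radiative efficiency. I have shown that neither statement holds for general vacuum exteriors. Any positive equilibrium spin is compatible with any $\tilde q$ and any efficiency, with a stable disk and with no singularities or closed time-like curves outside the body.

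An upper limit on $a_*$ in tests of the Kerr hypothesis must therefore rest on a further assumption, for instance on the higher moments or on the matter content. Energy conditions are enough to give a finite limit, Eq. (4.10).

## A The screening field

Put $r_0=r_s/2$. Let $R_1$ be large, $R_2=R_1^{7/5}$, and
$$h=(R_1/r)^{11}P_{10}(\cos\theta).$$
Constants $C$ and $c$ may depend on the family $\psi_\alpha$, on $r_s$, and on $J_{\max}$, but not on $R_1$.

Choose $\theta_0$ such that $P_{10}(\cos\theta)\ge1/2$ for $\theta\le3\theta_0$. Within $r\ge r_0/2$, let $\mathcal C$ be the double cone of half-angle $3\theta_0$ around the axis. Let $\mathcal T$ be the union of the wedge $|z|\le\rho$ and the region $r\ge R_2$. I construct a finite sum $w$ of even multipoles such that
$$|w|\le CR_1^{-3}/r\ \text{ on }\mathcal T,\qquad|w-h|\le CR_1^{-3}/r\ \text{ on }\mathcal C.\tag{A.1}$$

Let $f_1(r/R_2)$ be a smooth cutoff, equal to 0 for $r\le R_2/4$ and to 1 for $r\ge R_2/2$. Let $f_2(\theta)$ be a smooth reflection-symmetric cutoff, equal to 1 near the wedge and to 0 near $\mathcal C$. Let $\Gamma$ be the decaying solution of $\Delta\Gamma=-f_2\,\Delta(f_1h)$. Since $(R_1/R_2)^{11}R_2=R_1^{-3}$, both $|f_1h|$ and $|\Gamma|$ are at most $CR_1^{-3}/r$.

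Define $w_*=f_1h+\Gamma$ near the wedge, and $w_*=h+\Gamma$ near $\mathcal C$ and for $r>R_2/2$. The definitions agree where they overlap. The function $w_*$ is harmonic near $\mathcal C\cup\mathcal T$ and satisfies Eq. (A.1).

Walsh's theorem [16] states that a function harmonic near a compact set with connected complement is, on that set, a uniform limit of harmonic polynomials. Inversion maps $\mathcal C\cup\mathcal T\cup\{\infty\}$ to a compact star-shaped set, near which the Kelvin transform of $w_*$ is harmonic. Approximate this transform to within $R_1^{-3}$, average over axial rotations and $z\to-z$, and transform back. This gives $w$. Projecting on the sphere $r=R_2$,
$$|c_0[w]|\le CR_1^{-3},\qquad|c_2[w]|\le CR_1^{-3}R_2^2=CR_1^{-1/5}.\tag{A.2}$$
Outside $\mathcal C\cup\mathcal T$ there is no uniform bound on $w$, and none is used below.

## B The rotating solutions

### B.1 Existence

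Let $X=\rho^2e^{2u}$, and define the twist potential by $\chi_\rho=\rho^3e^{4u}\omega_z$ and $\chi_z=-\rho^3e^{4u}\omega_\rho$. Then $F=|\nabla\chi|/X$, and the values of $\chi$ on the two half-axes differ by $8J$. Eqs. (2.2) are equivalent to the vanishing of
$$\tau=\Big(\Delta\ln X+\frac{|\nabla\chi|^2}{X^2},\;X\,\nabla\cdot\frac{\nabla\chi}{X^2}\Big).$$
This is the tension of $\Phi=(X,\chi)$, as a map into the hyperbolic plane with metric $(dX^2+d\chi^2)/X^2$. I follow the model map method of Ref. [12], using three standard facts about maps into this plane.

1. On a smooth bounded domain, the Dirichlet problem for $\tau=0$ with smooth data has a unique smooth solution [17].
2. The distance between two maps obeys $\Delta\,d(\Phi,\Phi')\ge-|\tau|-|\tau'|$ in the weak sense [12, 18].
3. If $\tau=0$ on a ball of radius $R$ and the image has diameter $d$, then $|\nabla\Phi|\le Cd/R$ at the center [19].

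Let $u_0=\psi_\alpha+w$ and $X_0=\rho^2e^{2u_0}$. Let $\chi_0$ be $J$ times a fixed smooth function of $\theta$, odd in $z$, with $\chi_0=4J$ for $\theta\le\theta_0$ and $\chi_0=0$ for $2\theta_0\le\theta\le\pi/2$.

Since $\ln X_0$ is harmonic, the tension $\tau_0$ of $\Phi_0=(X_0,\chi_0)$ vanishes outside the support of $\nabla\chi_0$. On that support, with $s=(R_1/r)^{11}$, Eq. (A.1) gives $X_0\ge c\,r^2e^s$ and $|\nabla\ln X_0|\le C(1+s)/r$. Hence, for $r\ge r_0$,
$$|\tau_0|\le\frac{C(1+s)e^{-s}}{r^4}\le\frac C{(r+R_1)^4},\qquad\int\frac{|\nabla\chi_0|^2}{X_0^2}\,d^3x\le C\int\frac{e^{-2s}}{r^4}\,dr\le\frac C{R_1^3}.\tag{B.1}$$

Exhaust $\{r>r_0,\ \rho>0\}$ by smooth bounded symmetric domains. On each of them, solve $\tau=0$ with boundary values $\Phi_0$. By uniqueness, the solutions have the symmetries of $\Phi_0$. Since
$$-\Delta\,\frac{1-r_0/r}{r+R_1}=\frac{2(R_1+r_0)}{r(r+R_1)^3}\ge\frac{2R_1}{(r+R_1)^4},$$
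fact 2 and the maximum principle give
$$d\equiv d(\Phi,\Phi_0)\le\frac{C(1-r_0/r)}{R_1(r+R_1)}.\tag{B.2}$$

Put $v=u-u_0$. Hyperbolic geometry gives $2|v|\le d$ and $|\chi-\chi_0|\le X_0\sinh d$. The function $v$ is superharmonic and vanishes on the boundary, so $v\ge0$ and $X\ge X_0$. At fixed $X$, the function $\chi$ minimizes $\int|\nabla\chi|^2/X^2$. Comparison with $\chi_0$ gives
$$\int F^2\,d^3x\le CR_1^{-3}.\tag{B.3}$$

By fact 3 and interior elliptic estimates, a subsequence converges to a solution on the whole region. It satisfies Eqs. (B.2) and (B.3).

This is the only solution obeying Eq. (B.2). The distance between two such solutions is bounded and subharmonic, and vanishes at $r=r_0$ and at infinity. The axis is removable for bounded subharmonic functions, so the distance is zero.

### B.2 Regularity on the axis

General results of this kind are in Refs. [12, 20]. Here a direct argument is available.

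Take a small cylinder around a point of the axis and rescale it to unit size, so that $|\nabla u_0|\le1/100$. An isometry of the target makes $\chi_0=0$ and $|u_0|\le1$ there. Let $d_0\le CR_1^{-2}$ be the supremum of $d$ on the cylinder, so that $|\chi|\le Cd_0\rho^2$.

On balls of radius $\rho/2$, fact 3 gives $\rho|\nabla u|\le C$. Interior estimates for the equations of $\chi$ and $v$ then give $\rho F+\rho|\nabla v|\le Cd_0$. Thus $\rho|\nabla u|\le1/20$ for large $R_1$.

The function $\chi$ is annihilated by
$$\mathcal L=\partial_\rho^2+\partial_z^2-\frac3\rho\,\partial_\rho-4\nabla u\cdot\nabla .$$
Let $\zeta=z-z_0$ and $B=\rho^3+\rho^2\zeta^2$. For $\rho\le1$ and $|\zeta|\le1$,
$$\mathcal LB\le-3\rho+2\rho^2-4\zeta^2+\tfrac15(5\rho+2\zeta^2)\le0 .$$
On the boundary of this set, $B\ge\rho^2$. The maximum principle gives $|\chi|\le Cd_0B$. Choosing $z_0=z$ gives $|\chi|\le Cd_0\rho^3$, and hence $F\le Cd_0$.

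The source of $u$ is now bounded, so $u$ extends across the axis with Hölder continuous gradient. Also $|\nabla\omega|\le C/\rho$. Regard $\rho$ as the radial coordinate of $\mathbb R^4$. The equation for $\omega$ then becomes
$$\nabla\cdot(e^{4u}\nabla\omega)=0\quad\text{in }\mathbb R^5.\tag{B.4}$$
It holds weakly across the axis, which has codimension four. Applying Schauder estimates alternately to $\omega$ and $u$ shows that both are smooth.

### B.3 Size of the corrections

Each interior estimate below shrinks $\mathcal T$ slightly. I always keep in it the regions $\{r\ge 3r_0/2,\ |z|\le\rho/2\}$ and $\{r\ge2R_2\}$.

On $\mathcal T$, both $|u_0|$ and $d$ are at most $C/r$. The estimates of App. B.2 therefore apply on balls and cylinders of size $cr$, and give $|\nabla^ju|\le Cr^{-1-j}$. So Eq. (B.4) is uniformly elliptic on $\mathcal T$, and Eq. (B.3) bounds its Dirichlet integral. Normalizing $\omega\to0$ at infinity,
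$$|\nabla^j\omega|\le CR_1^{-3/2}\,r^{-3/2-j}\,\min\{1,(R_2/r)^{3/2}\}\quad\text{on }\mathcal T.\tag{B.5}$$
Without the last factor, this follows from interior estimates and radial integration. That factor follows by comparison with $r^{-3}-r^{-7/2}$. For $r\ge2R_2$, the operator $\Delta_{\mathbb R^5}+4\nabla u\cdot\nabla$ maps this function to one below $-r^{-11/2}$.

Eq. (B.5) gives $F^2\le CR_1^{-3}r^{-3}\min\{1,(R_2/r)^3\}$ on $\mathcal T$. Together with Eq. (B.3),
$$\int r^2F^2\,d^3x\le CR_1^{-3}R_2^2=CR_1^{-1/5}.\tag{B.6}$$

Since $v$ vanishes at $r=r_0$ and at infinity, it is the Dirichlet Green potential of $F^2/2$. For a point of $\mathcal T$, use the pointwise bound on $F^2$ within a distance $cr$, and Eq. (B.3) elsewhere. With interior estimates, this gives
$$|\nabla^jv|\le CR_1^{-3}r^{-1-j}\quad\text{on }\mathcal T.\tag{B.7}$$

Both $\Delta v$ and $\Delta_{\mathbb R^5}\omega$ are $O(r^{-6})$, so the expansions (2.3) hold. The axis values $\chi=\pm4J$ identify the angular momentum with $J$. For $l=0,2$,
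$$c_l[v]=\frac1{8\pi}\int F^2\Big(r^l-\frac{r_0^{2l+1}}{r^{l+1}}\Big)P_l(\cos\theta)\,d^3x=O(R_1^{-1/5}).\tag{B.8}$$
Since $u-\psi_\alpha=w+v$, Eqs. (A.1), (A.2), (B.5), (B.7), and (B.8) give Eq. (3.6) for large $R_1$.

### B.4 Dependence on the parameters

Continuity in $(\alpha,J)$ follows from compactness and uniqueness. For $c_0$ and $c_2$, one also uses dominated convergence in the region $r\ge2R_2$.

Now fix $J$. Let $\delta$ denote differences between $\alpha$ and $\alpha'$, and put $\mu=|\alpha-\alpha'|$. On each bounded domain, $d(\Phi,\Phi')$ is subharmonic, with boundary values $2|\delta\psi|\le C\mu/r$. Hence $|\delta u|\le C\mu/r$ everywhere, including outside $\mathcal T$.

Testing the two equations for $\chi$ with $\delta\chi=\chi-\chi'$, which vanishes on the boundary,
$$\int X^{-2}|\nabla\delta\chi|^2=\int(X'^{-2}-X^{-2})\,\nabla\chi'\cdot\nabla\delta\chi .$$
Since $X'/X=1+O(\mu)$, the Cauchy–Schwarz inequality and Eq. (B.3) give
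$$\|\delta(\nabla\chi/X)\|_{L^2}\le C\mu R_1^{-3/2},\qquad\|\delta(F^2)\|_{L^1}\le C\mu R_1^{-3}.$$
These bounds pass to the limit.

On $\mathcal T$, the differences solve the linear system
$$\Delta\,\delta u=-\tfrac12\delta(F^2),\qquad\nabla\cdot(e^{4u}\nabla\delta\omega)=-\nabla\cdot\big(\delta(e^{4u})\nabla\omega'\big),$$
where the second equation is in $\mathbb R^5$. Its coefficients are controlled by App. B.3. Interior estimates give
$$|\nabla^j\delta u|\le C\mu r^{-1-j},\qquad|\nabla^j\delta\omega|\le C\mu R_1^{-3/2}r^{-3/2-j}.$$
For $r\ge2R_2$, the source of $\delta\omega$ is $O(\mu R_1^{-3/2}R_2^{3/2}r^{-6})$, so the comparison function used for Eq. (B.5) still applies. Thus $\delta\omega$ obeys Eq. (B.5) with an extra factor $\mu$.

Finally, $\delta v$ is the Green potential of $\delta(F^2)/2$. It therefore obeys Eqs. (B.7) and (B.8) with the same extra factor. As $w$ does not depend on $\alpha$, the statement of Sec. 3.2 is proved.

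## C Energy conditions

Suppose that the exterior extends to a smooth stationary and axisymmetric space-time, with slices $\mathbb R^3$ and no meridional circulation. The $t\phi$ part of the metric keeps the form (2.1), with $\rho$ a function on the meridional plane. In this appendix, $\nabla$ and $\Box$ refer to the space-time metric. The operator $\Box$ is elliptic on functions independent of $t$ and $\phi$.

Put $Z=e^{-2u}/\rho$, and let $p_1$ and $p_2$ be the meridional pressures. For indices in $\{t,\phi\}$, one has $R^A{}_B=-\frac12\nabla\cdot(g^{AC}\nabla g_{CB})$, with the components treated as scalars. In the locally non-rotating orthonormal frame, this reads
$$\Box\ln\rho=R_{\hat t\hat t}-R_{\hat\phi\hat\phi}=8\pi(p_1+p_2),\qquad-\Box u=\frac{|\nabla\omega|^2}{2Z^2}+R_{\hat t\hat t},\qquad\nabla\cdot\frac{\nabla\omega}{Z^2}=\frac{2R_{\hat t\hat\phi}}Z .$$

The null energy condition gives $N_\pm\equiv R_{\hat t\hat t}+R_{\hat\phi\hat\phi}\pm2R_{\hat t\hat\phi}\ge0$. With $p_1+p_2\ge0$, it follows that $R_{\hat t\hat t}\ge0$. Hence $u\ge0$ by the maximum principle.

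The three equations combine into
$$\Box(Z\pm\omega)=\frac{|\nabla(Z\pm\omega)|^2}Z+ZN_\pm .$$
Let $y=e^{-2u}+\rho|\omega|$. Where $\pm\rho\omega>0$, one has $y=\rho(Z\pm\omega)$, and so
$$\Box\ln y=8\pi(p_1+p_2)+\frac{ZN_\pm}{Z\pm\omega}+\frac{|\omega|}Z\,|\nabla\ln(Z\pm\omega)|^2\ge0 .$$
On the boundary of these regions $y=e^{-2u}\le1$, and $y\to1$ at infinity. The maximum principle gives Eq. (4.4).

This is a non-linear counterpart of the narrowing of light cones in weak fields [21]. Other maximum principle bounds on $\omega$ can be found in Ref. [22].
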